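\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\law}{\stackrel{\mathrm{(law)}}{=}}
\newcommand{\arcosh}{\operatorname{ar\,cosh}}

\title{On the Laplace transform of the hyperbolic cosine\\ of a hyperbolic Bessel process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Jakubowski and Wi\'sniewolski which expresses the Laplace transform of $\cosh R_t$, for a hyperbolic Bessel process $R$, through geometric Brownian motion. The proof covers every index $\alpha\geq-1/2$ and every starting point. It applies It\^o's formula to one explicit exponential with two time parameters. All the resulting coefficients are bounded, and neither the Feynman--Kac theorem nor any uniqueness result is needed. The same argument gives the representation of the law of $R_t$ by a squared Bessel process, with no change of measure.

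\medskip
\noindent\emph{Keywords:} duality; geometric Brownian motion; hyperbolic Bessel process; Laplace transform
\end{abstract}

\section{Introduction}

Exponential functionals of Brownian motion are closely tied to diffusions on hyperbolic spaces (see, e.g., \cite{MY}). Among these diffusions are the hyperbolic Bessel processes, which extend the radial part of hyperbolic Brownian motion to noninteger dimensions. Their transition densities, studied by Gruet \cite{G} and Borodin \cite{B}, are rather involved. Jakubowski and Wi\'sniewolski found that the Laplace transform of the hyperbolic cosine of such a process nevertheless has a simple expression in terms of geometric Brownian motion (\cite{JW}, Theorem 2.3). This is the central result of their paper. To prove it, they regard the transform as a function of time and of the Laplace variable, and show that it is a $C^{1,2}$ solution of a degenerate parabolic equation with an unbounded potential. They then identify the bounded solution of that equation by the Feynman--Kac theorem. Later they developed a general method of matching diffusions by Feynman--Kac operators \cite{JW2}. For the index $-1/2$, the formula is also contained in Hariya's extension of Bougerol's identity (\cite{H}, Theorem 1.1). We know of no earlier treatment of all indices which avoids the Feynman--Kac theorem.

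In this note the Laplace variable stays fixed. We run the hyperbolic Bessel process and an independent geometric Brownian motion on separate clocks, and check that a certain expectation depends only on the sum of the two times. This device is classical in the duality theory of Markov processes. See Dawson and Kurtz \cite{DK}, Ethier and Kurtz \cite{EK}, Section 4.4, and, for exponential duality functions, Foucart and Vidmar \cite{FV}. The algebraic cancellation that we use is the one behind the parabolic equation in \cite{JW}. Our point is that, in this arrangement, the inequality $\cosh\geq1$ bounds every coefficient by a constant, so the cancellation is all there is to prove. No general duality theorem is invoked, and the differentiation in the Laplace variable, the parabolic equation and its uniqueness theory all drop out. At the end we apply the same argument to Theorems 2.9 and 2.14 of \cite{JW}, which describe the law of the process by means of a squared Bessel process. In \cite{JW} these are deduced from the first formula with the help of Girsanov's theorem and a lemma of Alili, Matsumoto and Shiraishi \cite{AMS}. Here they are obtained directly.

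\section{Hyperbolic Bessel processes at a fixed time}

Let $W$ be a standard Brownian motion on a filtered probability space satisfying the usual conditions, and let $x\geq0$. As in \cite{JW}, a hyperbolic Bessel process of index $\alpha>-1/2$ starting from $x$ is a nonnegative continuous adapted solution of
\begin{equation}\label{sde}
R_t=x+W_t+\Bigl(\alpha+\frac12\Bigr)\int_0^t\mathbf{1}_{\{R_s>0\}}\coth R_s\,\dd s,
\end{equation}
while for $\alpha=-1/2$ it is the process $R_t=|x+W_t|$. Throughout, we write
\[
a=\alpha+1,\qquad \theta_t=\cosh R_t .
\]

A solution of \eqref{sde} cannot explode. Indeed, if $R_t>m:=\max(x,1)$ and $g$ is the last time before $t$ at which $R$ equals $m$, then $R_t\leq m+W_t-W_g+(\alpha+\frac12)\,t\coth 1$. Next, since $\langle R\rangle_t=t$, the occupation times formula (\cite{RY}, Chapter VI, Corollary 1.6) shows that the zero set of $R$ has Lebesgue measure zero. So the indicator in \eqref{sde} leaves no trace in It\^o's formula for $\cosh R$, which reads
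\begin{equation}\label{theta}
\dd\theta_t=S_t\,\dd W_t+a\theta_t\,\dd t,\qquad S_t^2=\theta_t^2-1,\qquad \theta_t\geq1,
\end{equation}
with $S_t=\sinh R_t$. For $\alpha=-1/2$ we have $\theta_t=\cosh(x+W_t)$, and \eqref{theta} holds with $S_t=\sinh(x+W_t)$. We need nothing else about $R$ to prove the main result.

\begin{theorem}[\cite{JW}, Theorem 2.3]\label{main}
Let $R$ be a hyperbolic Bessel process of index $\alpha\geq-1/2$ starting from $x\geq0$. Let $B$ be a standard Brownian motion and put $V_u=\e^{B_u+(\alpha+1/2)u}$. Then, for all $t>0$ and $\lambda>0$,
\begin{equation}\label{formula}
\E\exp(-\lambda\cosh R_t)
=\E\exp\biggl(-\lambda\cosh(x)V_t-\frac{\lambda^2}{2}\int_0^tV_u^2\,\dd u\biggr).
\end{equation}
\end{theorem}

\begin{proof}
We may place $(R,W)$ and $B$ on the two factors of a product probability space. The process $L=\lambda V$ satisfies $\dd L_u=L_u\,\dd B_u+aL_u\,\dd u$. For $s,u\geq0$ put
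\[
Z=Z_{s,u}=\theta_sL_u,\qquad
M=M_{s,u}=\exp\biggl(-Z-\frac12\int_0^uL_v^2\,\dd v\biggr),\qquad
F(s,u)=\E M_{s,u}.
\]
Formula \eqref{formula} says that $F(t,0)=F(0,t)$.

Apply It\^o's formula to $M$, first in $s$ with $u$ and the path of $B$ held fixed, and then in $u$ with $s$ and the path of $R$ held fixed:
\begin{align*}
\dd_sM&=-ML_uS_s\,\dd W_s+M\bigl(\tfrac12L_u^2S_s^2-aZ\bigr)\,\dd s,\\
\dd_uM&=-MZ\,\dd B_u+M\bigl(\tfrac12Z^2-\tfrac12L_u^2-aZ\bigr)\,\dd u.
\end{align*}
Since $L_u^2S_s^2=Z^2-L_u^2$, the two drifts are the same random variable, say $D_{s,u}$. Since $|L_uS_s|\leq Z$ and $M\leq\e^{-Z}$, both stochastic integrands are bounded by $1$, and $|D_{s,u}|\leq1+a$. Hence the stochastic integrals have mean zero, and Fubini's theorem gives
\begin{equation}\label{two}
F(s,u)-F(0,u)=\int_0^s\E D_{r,u}\,\dd r,\qquad
F(s,u)-F(s,0)=\int_0^u\E D_{s,v}\,\dd v.
\end{equation}
By bounded convergence, $F(s,u)$ and $\E D_{s,u}$ are continuous in $(s,u)$. So $F$ is of class $C^1$ and $\partial_sF=\partial_uF$. Therefore $s\mapsto F(s,t-s)$ is constant on $[0,t]$, and $F(t,0)=F(0,t)$.
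\end{proof}

\begin{remark}
The proof shows where the integral in \eqref{formula} comes from. The product $Z$ has drift $aZ$ on either clock. Its quadratic variation grows at rate $Z^2-L_u^2$ on the first clock and at rate $Z^2$ on the second. The factor $\exp(-\frac12\int_0^uL_v^2\,\dd v)$ compensates exactly for the difference.
\end{remark}

\begin{remark}
The usual proof of the Feynman--Kac theorem applies It\^o's formula to the unknown solution of a parabolic equation. That solution must first be shown to be smooth in the space variable, and a localization must afterwards be removed. Above, It\^o's formula is applied only to an exponential, and neither step arises. The Markov property of $R$ and uniqueness for \eqref{sde} are not used either.
\end{remark}

\subsection{Representation by a squared Bessel process}

We now repeat the argument with $\theta-1$ in place of $\theta$. The role of $L$ passes to $\lambda$ times the process denoted by $\Gamma^{(\alpha+1/2)}$ in \cite{JW}. The process $\theta-1$ has the generator of a branching diffusion with immigration in a Brownian environment, and Laplace duals of such processes are discussed in \cite{FV}. We shall use the standard fact that a squared Bessel process $X$ of index $\alpha$ starting from $y\geq0$ satisfies
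\begin{equation}\label{besq}
\E\e^{-\mu X_1}=(1+2\mu)^{-a}\exp\Bigl(-\frac{\mu y}{1+2\mu}\Bigr),\qquad\mu\geq0
\end{equation}
(see \cite{RY}, Chapter XI, Section 1).

\begin{theorem}[\cite{JW}, Theorems 2.9 and 2.14]\label{second}
Let $R$, $B$ and $V$ be as in Theorem \ref{main}, and put $I_u=\int_0^uV_v\,\dd v$. Then, for all $t>0$ and $\lambda>0$,
\begin{equation}\label{formula2}
\E\e^{-\lambda(\cosh R_t-1)}
=\E\biggl[(1+\lambda I_t)^{-\alpha-1}
\exp\biggl(-\frac{\lambda(\cosh(x)-1)V_t}{1+\lambda I_t}\biggr)\biggr].
\end{equation}
Consequently,
\begin{equation}\label{rep}
R_t\law\arcosh\bigl(1+\tfrac12I_tX_1\bigr),
\end{equation}
where, conditionally on $B$, the process $X$ is a squared Bessel process of index $\alpha$ starting from $2(\cosh(x)-1)V_t/I_t$.
\end{theorem}

\begin{proof}
We work on the same product space, but now take $L_u=\lambda V_u/(1+\lambda I_u)$. Then $L_0=\lambda$ and
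\[
\dd L_u=L_u\,\dd B_u+(a-L_u)L_u\,\dd u,\qquad
\int_0^uL_v\,\dd v=\ln(1+\lambda I_u).
\]
For $s,u\in[0,t]$ put
\[
Z=(\theta_s-1)L_u,\qquad
M=\exp\biggl(-Z-a\int_0^uL_v\,\dd v\biggr),\qquad F(s,u)=\E M.
\]
Formula \eqref{formula2} again says that $F(t,0)=F(0,t)$. It\^o's formula gives
\begin{align*}
\dd_sM&=-ML_uS_s\,\dd W_s+M\bigl(\tfrac12L_u^2S_s^2-aZ-aL_u\bigr)\,\dd s,\\
\dd_uM&=-MZ\,\dd B_u+M\bigl(\tfrac12Z^2+L_uZ-aZ-aL_u\bigr)\,\dd u.
\end{align*}
This time $L_u^2S_s^2=Z^2+2L_uZ$, so the drifts again have a common value $D_{s,u}$.

We have $Z\geq0$, $M\leq\e^{-Z}$ and $|L_uS_s|\leq Z+L_u$. Thus the first stochastic integrand is bounded by $1+L_u$, which is a constant once $u$ and the path of $B$ are fixed. The second is bounded by $1$. Moreover,
\[
|D_{s,u}|\leq(1+a)(1+L_u)\leq(1+a)\Bigl(1+\lambda\sup_{v\leq t}V_v\Bigr),
\]
and the last variable is integrable, because $\sup_{v\leq t}B_v$ has the law of $|B_t|$. Hence \eqref{two} holds on $[0,t]^2$, and $F(s,u)$ and $\E D_{s,u}$ are continuous there by dominated convergence. As before, $F(t,0)=F(0,t)$, which proves \eqref{formula2}.

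Finally, apply \eqref{besq} conditionally on $B$, with $\mu=\lambda I_t/2$ and $y=2(\cosh(x)-1)V_t/I_t$. It shows that the right-hand side of \eqref{formula2} equals $\E\exp(-\lambda I_tX_1/2)$. Laplace transforms determine laws on $[0,\infty)$, so $\cosh R_t-1\law\frac12I_tX_1$. Since $R_t\geq0$, this gives \eqref{rep}.
\end{proof}

\begin{remark}
To pass to the notation of \cite{JW}, Theorem 2.14, put $\beta_v=\frac12B_{4v}+(2\alpha+1)v$, a Brownian motion with drift $2\alpha+1$, and $A_v=\int_0^v\e^{2\beta_r}\,\dd r$. Then $V_t=\e^{2\beta_{t/4}}$ and $I_t=4A_{t/4}$. So \eqref{rep} becomes $\cosh R_t\law1+2A_{t/4}X_1$, with $X_0=\frac12(\cosh(x)-1)\e^{2\beta_{t/4}}/A_{t/4}$.
\end{remark}

\end{document}
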